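\documentclass[12pt]{amsart}

\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}
\setlist{itemsep=1mm,topsep=1mm}

\theoremstyle{plain}
\newtheorem*{thmmain}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Finite presentability and Cayley graphs: a short proof]{A short proof that the Cayley graph of a monoid does not determine finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Awang, Pfeiffer and Ru\v{s}kuc found two monoids with the same directed, unlabelled Cayley graph, only one of which is finitely presented. Their theorem is proved here by means of a single involution on words, without normal forms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Can one tell from the unlabelled Cayley graph of a monoid whether the monoid is finitely presented?
For groups even the quasi-isometry type of the graph suffices \cite[Proposition I.8.24]{BH}.
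Gray and Kambites extended this to left cancellative monoids \cite[Theorem A]{GK2}, and asked whether it is true of all finitely generated monoids \cite[Question 1]{GK1}.
They also showed that the unlabelled graph does not determine whether the word problem is solvable \cite[Section 4]{GK2}.
Awang, Pfeiffer and Ru\v{s}kuc \cite{APR} then answered both questions about finite presentability in the negative with one example.
The aim of this note is to give a simpler proof of their result.

Let $S$ be a monoid generated by a set $A$.
Its \emph{unlabelled} (directed, right) \emph{Cayley graph} $\Gamma'(S,A)$ has vertex set $S$, and one edge from $s$ to $sx$ for each pair $(s,x)\in S\times A$.
The theorem of \cite{APR} is the following.

\begin{thmmain}
Consider the monoids
\begin{align*}
&M=\langle a,b \mid ab^na=aba\ (n\geq 2)\rangle,\\
&N=\langle c,d\mid cdc=cd^2c=cd^4=cd^3c^2=cd^3cdc\rangle .
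\end{align*}
Then:
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item $M$ has no finite presentation;
\item $N$ has a finite presentation;
\item the directed graphs $\Gamma'(M,\{a,b\})$ and $\Gamma'(N,\{c,d\})$ are isomorphic.
\end{enumerate}
\end{thmmain}

Part (b) holds by definition, and for (a) we recall the standard argument, as in \cite{APR}.
A finite presentation of $M$ could be converted by Tietze transformations into one on the generators $a,b$.
Each of its relations would follow from finitely many of the relations $ab^na=aba$, so those with $n\leq m$, for some $m\geq 2$, would define $M$.
Neither side of any of these occurs in $ab^{m+1}a$, so they cannot transform that word into $aba$, a contradiction.

The substance of the theorem is (c).
The proof in \cite{APR}, the only one known to us, finds a complete rewriting system and normal forms for each monoid.
It then lists the edges of both graphs by type, and checks a bijection between the normal forms against each type in both directions.
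We work in the free monoid instead.
We construct an automorphism of the binary tree of words (Section \ref{sec2}), and show that it carries equality in $M$ to equality in $N$ and back (Section \ref{sec3}).
It therefore descends to the Cayley graphs, and we never have to describe their vertices or prove that two words represent different elements.

The resulting isomorphism is the one found in \cite{APR}, where the substitution of $(d^3c)^qd^r$ for a final power $b^{4q+r}$ already appears.
What is new is its lift to all words, and the verification that this allows.
Cutting words up by a prefix code, as we do below, is a standard device (see \cite{BPR}); no result about codes is needed.

\section{An involution on words}
\label{sec2}

From now on we rename $c,d$ as $a,b$, so that both monoids are quotients of the free monoid $\{a,b\}^\ast$.
We write $=$ for equality of words, and $=_M$, $=_N$ for equality in the two monoids.

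Call the five words
\[
a,\qquad ba,\qquad b^2a,\qquad b^3a,\qquad b^4
\]
\emph{blocks}.
Reading from left to right, we see that every word $w$ factorises uniquely as a (possibly empty) product of blocks followed by a \emph{tail} $b^r$ with $0\leq r\leq 3$.
Let $\sigma(w)$ be obtained from this factorisation by changing every block $b^3a$ to $b^4$ and every block $b^4$ to $b^3a$.
Then $\sigma$ is an involution, and $\sigma(xv)=\sigma(x)\sigma(v)$ whenever $x$ is a product of blocks.

The map we need applies $\sigma$ to whatever follows the first $a$:
\[
\theta(b^s)=b^s,\qquad \theta(b^saw)=b^sa\,\sigma(w)\qquad (s\geq 0,\ w\in\{a,b\}^\ast).
\]
It too is an involution.
A word ending in $a$ has the form $b^sax$ with $x$ a product of blocks, and hence
\begin{equation}
\label{eq1}
\theta(uav)=\theta(ua)\,\sigma(v)\qquad (u,v\in\{a,b\}^\ast).
\end{equation}

Our first lemma says that $\theta$ is an automorphism of the binary tree.

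\begin{lemma}
\label{lemma1}
For every word $w$, the words $\theta(wa)$ and $\theta(wb)$ are $\theta(w)a$ and $\theta(w)b$, in some order.
\end{lemma}

\begin{proof}
If $w=b^s$ then $\theta$ fixes $w$, $wa$ and $wb$.
Otherwise $w=b^saxb^r$, with $x$ a product of blocks and $0\leq r\leq 3$.
A further letter either lengthens the tail $b^r$ or completes it to a block, and $\sigma$ alters this block precisely when $r=3$.
So $\theta(wa),\theta(wb)$ are $\theta(w)a,\theta(w)b$ in this order if $r\leq 2$, and in the opposite order if $r=3$.
\end{proof}

To bring in $N$, put $e_n=\sigma(b^na)$ for $n\geq 1$. Thus $e_{n+4}=b^3a\,e_n$, and
\[
e_1=ba,\quad e_2=b^2a,\quad e_3=b^4,\quad e_4=b^3a\cdot a,\quad e_5=b^3a\cdot ba.
\]
The defining relations of $N$ are therefore exactly
\[
ae_1=ae_2=ae_3=ae_4=ae_5 .
\]
Because $\sigma$ has inserted letters $a$ into long powers of $b$, these relations can be applied again inside $ae_n$ when $n$ is large.
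This is why finitely many of them are enough.

\begin{lemma}
\label{lemma2}
We have $ae_n=_N ae_1$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
For $n\leq 5$ this is the presentation of $N$. For $n>5$, by induction,
\[
ae_n=ab^3\cdot ae_{n-4}=_N ab^3\cdot ae_1=ae_5=_N ae_1. \qedhere
\]
\end{proof}

\section{The isomorphism}
\label{sec3}

We can now compare the two congruences.

\begin{lemma}
\label{lemma3}
For all words $w,w'$ we have $w=_M w'$ if and only if $\theta(w)=_N\theta(w')$.
\end{lemma}

\begin{proof}
As $\theta$ is an involution, it suffices to show that it turns one application of a defining relation of either monoid into an equality in the other.
Applying a relation of $M$ changes the value of $n\geq 1$ in a word $uab^nav$, and applying a relation of $N$ does the same in a word $uae_nv$.
Put $z=\theta(ua)$.
The words $b^na$ and $e_n$ are products of blocks and are interchanged by $\sigma$, so \eqref{eq1} gives
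\[
\theta(uab^nav)=z\,e_n\,\sigma(v),\qquad \theta(uae_nv)=z\,b^na\,\sigma(v).
\]
Hence we need only check that $ze_n$ is independent of $n$ in $N$, and that $zb^na$ is independent of $n$ in $M$.

The word $z$ consists of some $b^sa$ followed by blocks, and every block other than $b^4$ ends in $a$.
So $z=yab^{4k}$ for some word $y$ and some $k\geq 0$.
In $N$, the relation $ab^4=aba$ gives $z=_N y(ab)^ka$, which ends in $a$, and so $ze_n=_N ze_1$ by Lemma \ref{lemma2}.
In $M$ we have $zb^na=yab^{4k+n}a=_M yaba$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(c)}]
Write $[w]_M$ and $[w]_N$ for the elements represented by a word $w$.
Since $\theta$ is a bijection, Lemma \ref{lemma3} shows that
\[
f\colon M\to N,\qquad [w]_M\mapsto[\theta(w)]_N,
\]
is a well-defined bijection.
The two edges leaving $[w]_M$ end at $[wa]_M$ and $[wb]_M$.
By Lemma \ref{lemma1}, $f$ sends these vertices, in some order, to $[\theta(w)a]_N$ and $[\theta(w)b]_N$, the ends of the two edges leaving $f([w]_M)$.
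So $f$ is an isomorphism of directed graphs.
\end{proof}

\begin{remark}
The same proof gives a smaller example.
Use the blocks $a,ba,b^2$ and the tails $b^0,b^1$, and let $\sigma$ interchange $ba$ and $b^2$.
Then $e_1=b^2$, $e_2=ba^2$ and $e_{n+2}=ba\,e_n$, and the relations $ae_1=ae_2=ae_3$ define
\[
N'=\langle a,b\mid ab^2=aba^2=abab^2\rangle .
\]
In Lemma \ref{lemma1} the order is now reversed when $r=1$.
The inductive step of Lemma \ref{lemma2} becomes $ae_n=ab\cdot ae_{n-2}=_{N'}ab\cdot ae_1=ae_3=_{N'}ae_1$.
In Lemma \ref{lemma3} we have $z=yab^{2k}=_{N'}y(aba)^ka$, which again ends in $a$.
Thus $M$ also shares its unlabelled Cayley graph with a monoid having only two defining relations.
\end{remark}

\begin{thebibliography}{9}

\bibitem{APR}
J. Awang, M. Pfeiffer and N. Ru\v{s}kuc,
\emph{Finite presentability and isomorphism of Cayley graphs of monoids},
Proc. Amer. Math. Soc. \textbf{145} (2017), 4585--4593; arXiv:1602.08502.

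\bibitem{BPR}
J. Berstel, D. Perrin and C. Reutenauer,
\emph{Codes and Automata},
Cambridge University Press, Cambridge, 2010.

\bibitem{BH}
M. R. Bridson and A. Haefliger,
\emph{Metric Spaces of Non-Positive Curvature},
Grundlehren der mathematischen Wissenschaften 319, Springer, Berlin, 1999.

\bibitem{GK1}
R. Gray and M. Kambites,
\emph{Groups acting on semimetric spaces and quasi-isometries of monoids},
Trans. Amer. Math. Soc. \textbf{365} (2013), 555--578.

\bibitem{GK2}
R. Gray and M. Kambites,
\emph{Quasi-isometry and finite presentations of left cancellative monoids},
Internat. J. Algebra Comput. \textbf{23} (2013), 1099--1114; arXiv:1204.2384.

\end{thebibliography}

\end{document}
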